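\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Cc}{$(\mathrm{C})_c$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Asymmetric critical $p$-Laplacian problems\\ via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two existence theorems of Perera, Yang, and Zhang for $p$-Laplacian problems with a one-sided nonlinearity of critical Sobolev or Trudinger--Moser growth. One argument covers both cases, and its only topological ingredient is the Borsuk--Ulam theorem. It needs no cohomological index, minimax eigenvalues, regularity theory, or concentration compactness.
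\end{abstract}

\section{Introduction}

Elliptic problems whose nonlinearity behaves differently at $+\infty$ and at $-\infty$ go back to Ambrosetti and Prodi \cite{AP}. For the Laplacian with a one-sided critical term, see de Figueiredo and Yang \cite{dFY} and Calanchi and Ruf \cite{CR}. Perera, Yang, and Zhang \cite{PYZ} established two existence theorems of this kind for the $p$-Laplacian, and our purpose is to prove both more simply.

Let $\Omega \subset \R^N$, $N \ge 2$, be a bounded domain. We write $|\cdot|_q$ for the $L^q$ norm, $W = W^{1,p}_0(\Omega)$, $\norm{u} = |\nabla u|_p$, and $t_\pm = \max\{\pm t,0\}$. The first theorem concerns
\begin{equation} \label{P1}
-\Delta_p\, u = \lambda\, |u|^{p-2}\, u + u_+^{p^\ast - 1} \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega,
\end{equation}
where $1 < p < N$ and $p^\ast = Np/(N-p)$. A number $\lambda$ is an eigenvalue of $-\Delta_p$ if $-\Delta_p\, u = \lambda\, |u|^{p-2}\, u$ for some $u \in W \setminus \{0\}$. The least eigenvalue is $\lambda_1(p) = \inf_{u \ne 0} \norm{u}^p/|u|_p^p$.

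\begin{theorem}[\cite{PYZ}] \label{T1}
Let $N \ge p^2$. Problem \eqref{P1} has a nontrivial weak solution for every $\lambda > \lambda_1(p)$ that is not an eigenvalue of $-\Delta_p$.
\end{theorem}

When $p = N$, the role of the Sobolev inequality is taken by the Trudinger--Moser inequality \cite{Mo}
\begin{equation} \label{TM}
\sup_{\norm{u} \le 1} \int_\Omega e^{\alpha_N |u|^{N'}} dx < \infty, \qquad N' = \frac{N}{N-1}, \quad \alpha_N = N \omega_{N-1}^{1/(N-1)},
\end{equation}
with $\omega_{N-1}$ the area of $S^{N-1}$. The second theorem concerns
\begin{equation} \label{P2}
-\Delta_N\, u = \lambda\, |u|^{N-2}\, u\, e^{u_+^{N'}} \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega.
\end{equation}

\begin{theorem}[\cite{PYZ}] \label{T2}
Let $N \ge 2$. Problem \eqref{P2} has a nontrivial weak solution for every $\lambda > \lambda_1(N)$ that is not an eigenvalue of $-\Delta_N$.
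\end{theorem}

The difficulty is to find a linking when there are no eigenspaces. The proofs in \cite{PYZ} use the Fadell--Rabinowitz cohomological index \cite{FR}, the eigenvalues defined by it and the indices of their sublevel sets \cite{PAO}, and a linking theorem of Yang and Perera \cite{YP}. To make room for a concentrating test function, they take from Degiovanni and Lancelotti \cite{DL} a set of prescribed index that is bounded in $C^{1,\alpha}_{\mathrm{loc}}$, and estimate the cost of cutting it off near a point, separately for $p < N$ and $p = N$. For $p < N$ they also use concentration compactness. The later treatments of related problems that we know still rest on the index (see, e.g., \cite{HY,HP,Pe,Ch}), although Choudhuri \cite{Ch} controls the cut-off by compactness instead of regularity.

Our proof rests on two observations. Let $Q(u) = (\norm{u}^p - \lambda |u|_p^p)/p$. First, in place of an index it suffices to take the largest $k$ for which the boundary of \emph{some} bounded symmetric neighborhood of $0$ in $\R^k$ has an odd continuous map into $\{Q < 0\}$. If linking failed, we would directly obtain such a neighborhood in $\R^{k+1}$. It need not be a ball, which is why we do not restrict ourselves to the spheres used by Dr\'abek and Robinson \cite{DR}. Second, no cut-off is needed. By the density of $C^\infty_0(\Omega)$, the odd map can be built from finitely many compactly supported functions, and these leave a ball of $\Omega$ free.

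The remaining ideas are known, and we include their short proofs. The general plan, which is to add a test function with disjoint support and stay below a compactness threshold, is that of \cite{PYZ}; disjoint supports were used earlier by Gazzola and Ruf \cite{GR}. Odd reflection of a competitor appears in \cite{DR,PS,YP}, and its intersection with a small sphere is treated as in Ambrosetti and Rabinowitz \cite{AR}. Following Brezis and Nirenberg \cite{BN}, and \cite{PYZ} in the case $p = N$, we look only for a nonzero weak limit.

We will use three textbook results. The first is the Borsuk--Ulam theorem (see \cite[\S 4]{De}).

\begin{proposition} \label{BU}
If $U$ is a bounded symmetric open neighborhood of $0$ in $\R^k$ and there is an odd continuous map $\partial U \to \R^n \setminus \{0\}$, then $k \le n$.
\end{proposition}

The second is the odd deformation lemma \cite[Lemma 3.1]{Wi}, applied to the unit sphere at the level $0$.

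\begin{proposition} \label{Def}
Let $Q \in C^1(W,\R)$ be even, with $\norm{Q'(u)}$ bounded away from zero for $1/2 \le \norm{u} \le 3/2$. Then there are $\eps > 0$ and an odd continuous map $\eta : W \to W$ such that $Q(\eta(u)) < 0$ whenever $\norm{u} = 1$ and $Q(u) \le \eps$.
\end{proposition}

The third is the general minimax principle \cite[Theorem 2.8]{Wi} in its Cerami form (see \cite{LW}, or apply the deformation lemma \cite[Lemma 3.7]{PAO}). A \Cc\ sequence of $\Phi \in C^1(W,\R)$ is a sequence with $\Phi(u_j) \to c$ and $(1 + \norm{u_j}) \norm{\Phi'(u_j)} \to 0$.

\begin{proposition} \label{MM}
Let $D$ be a compact metric space, $D_0 \subset D$ a closed set, and $\gamma_0 \in C(D,W)$. Set
\[
\Gamma = \{\gamma \in C(D,W) : \gamma = \gamma_0 \text{ on } D_0\}, \qquad c = \inf_{\gamma \in \Gamma}\, \max_D\, \Phi \circ \gamma.
\]
If $c > \max_{D_0} \Phi \circ \gamma_0$, then $\Phi$ has a \Cc\ sequence.
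\end{proposition}

\section{Proof of Theorem \ref{T1}} \label{S2}

Fix $\lambda > \lambda_1(p)$ that is not an eigenvalue. We seek a nonzero critical point of the $C^1$ functional
\begin{equation} \label{Phi}
\Phi(u) = Q(u) - \int_\Omega G(u)\, dx, \qquad G(t) = \int_0^t g(s)\, ds,
\end{equation}
where $g(t) = t_+^{p^\ast - 1}$. The function $g$ is continuous, nondecreasing, and zero on $(-\infty,0]$. Moreover, there are $\mu > p$ (here $\mu = p^\ast$) and $\kappa, \rho, C_0 > 0$ such that
\begin{gather}
\kappa\, t_+^\mu \le \mu\, G(t) \le t\, g(t) \quad \text{for } t \in \R, \label{g1}\\
\int_\Omega u\, g(u)\, dx \le C_0 \norm{u}^\mu \quad \text{for } \norm{u} \le \rho. \label{g2}
\end{gather}
Outside Lemma \ref{Sob}, this section uses only these properties of $g$ and no relation between $p$ and $N$.

\begin{lemma} \label{Nonres}
There is $\nu > 0$ such that $\norm{Q'(u)} \ge \nu \norm{u}^{p-1}$ for all $u \in W$.
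\end{lemma}

\begin{proof}
Otherwise, by homogeneity, $Q'(w_j) \to 0$ for a sequence with $\norm{w_j} = 1$, which we may assume converges in $L^p(\Omega)$. Then $-\Delta_p\, w_j = Q'(w_j) + \lambda\, |w_j|^{p-2}\, w_j$ converges in $W^\ast$. As $-\Delta_p : W \to W^\ast$ is a homeomorphism, $w_j$ converges in $W$. The limit satisfies $\norm{w} = 1$ and $Q'(w) = 0$, so $\lambda$ is an eigenvalue, a contradiction.
\end{proof}

In the next proof, the gradients are handled by the truncation method of Boccardo and Murat \cite{BM} (see also \cite{dVW}).

\begin{lemma} \label{Weak}
For any $c \in \R$, each \Cc\ sequence has a subsequence converging weakly to a critical point of $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{g1},
\[
\Big(\frac1p - \frac1\mu\Big) \int_\Omega u_j\, g(u_j)\, dx \le \Phi(u_j) - \frac1p\, \Phi'(u_j)\, u_j = c + o(1),
\]
so $\int_\Omega u_j\, g(u_j)\, dx$ is bounded. Distinguishing the cases $|w| \le u_j$ and $|w| > u_j$, we have
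\[
g(u_j)\, |w| \le u_j\, g(u_j) + |w|\, g(|w|).
\]
By \eqref{g2}, $Q'(u_j)\, w = \Phi'(u_j)\, w + \int_\Omega g(u_j)\, w\, dx$ is therefore bounded uniformly in $j$ and $\norm{w} \le \rho$. So $(u_j)$ is bounded by Lemma \ref{Nonres}.

Along a subsequence, $u_j \to u$ weakly in $W$, strongly in $L^p(\Omega)$, and a.e. Since $\int_{\{u_j > M\}} g(u_j)\, dx \le C/M$ for all $M > 0$, the sequence $(g(u_j))$ is uniformly integrable. By Vitali's theorem,
\[
f_j := \lambda\, |u_j|^{p-2}\, u_j + g(u_j) \to f := \lambda\, |u|^{p-2}\, u + g(u) \quad \text{in } L^1(\Omega).
\]
Let $a(\xi) = |\xi|^{p-2}\, \xi$ and $w_j = \max\{-1,\min\{u_j - u,1\}\}$. Then $|w_j| \le 1$, and $w_j \to 0$ a.e.\ and weakly in $W$. Hence
\begin{multline*}
\int_{\{|u_j - u| < 1\}} \big(a(\nabla u_j) - a(\nabla u)\big) \cdot (\nabla u_j - \nabla u)\, dx\\
= \Phi'(u_j)\, w_j + \int_\Omega f_j\, w_j\, dx - \int_\Omega a(\nabla u) \cdot \nabla w_j\, dx \to 0.
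\end{multline*}
The integrand on the left is nonnegative, and almost every point lies in $\{|u_j - u| < 1\}$ for all large $j$. So along a further subsequence the integrand tends to $0$ a.e., and the strict monotonicity of $a$ gives $\nabla u_j \to \nabla u$ a.e. Being bounded in $L^{p/(p-1)}$, the sequence $a(\nabla u_j)$ then converges weakly to $a(\nabla u)$. Thus $\Phi'(u)\, w = \lim \Phi'(u_j)\, w = 0$ for $w \in C^\infty_0(\Omega)$, and $\Phi'(u) = 0$ by density.
\end{proof}

Let $S$ be the best Sobolev constant, so that $S\, |u|_{p^\ast}^p \le \norm{u}^p$. By Talenti \cite{Ta}, for a suitable $C_{N,p} > 0$ the function
\[
\phi(x) = C_{N,p}\, \big(1 + |x|^{p/(p-1)}\big)^{-(N-p)/p}
\]
satisfies $\int_{\R^N} |\nabla \phi|^p\, dx = \int_{\R^N} \phi^{p^\ast} dx = S^{N/p}$. The following facts are classical \cite{BN,GV}. For the second we truncate $\phi$ in height, in the spirit of \cite{MPSY}.

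\begin{lemma} \label{Sob}
Let $N \ge p^2$ and $c^\ast = S^{N/p}/N$.
\begin{enumerate}
\item[$(i)$] If $0 < c < c^\ast$, then no \Cc\ sequence converges weakly to $0$.
\item[$(ii)$] For every ball $B \subset \Omega$ there is a nonzero $v \ge 0$ in $W^{1,p}_0(B)$ such that $\sup_{t \ge 0} \Phi(tv) < c^\ast$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Suppose that a \Cc\ sequence $(u_j)$ converges weakly to $0$. Since $|u_j|_p \to 0$ and $\Phi'(u_j)\, u_j \to 0$, along a subsequence
\begin{equation} \label{ell}
\lim \norm{u_j}^p = \lim \int_\Omega u_j\, g(u_j)\, dx =: \ell.
\end{equation}
Then $c = \ell/p - \ell/p^\ast = \ell/N$, so $\ell > 0$. The Sobolev inequality gives $S\, \ell^{p/p^\ast} \le \ell$, whence $\ell \ge S^{N/p}$ and $c \ge c^\ast$, a contradiction.

$(ii)$ Let $m_R = O(R^{-(N-p)/(p-1)})$ be the value of $\phi$ on $|x| = R$, and let $\phi_R = (\phi - m_R)_+$. We have $|\nabla \phi_R| \le |\nabla \phi|$ and, by convexity, $\phi_R^{p^\ast} \ge \phi^{p^\ast} - p^\ast m_R\, \phi^{p^\ast - 1}$. The function $\phi^{p^\ast - 1}$ decays like $|x|^{-N-p/(p-1)}$, so it is integrable. Hence, for large $R$,
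\[
|\nabla \phi_R|_p^p - S\, |\phi_R|_{p^\ast}^p \le C\, m_R.
\]
If $B = B_\delta(x_0)$, then $v(x) = \phi_R(R\, (x - x_0)/\delta)$ belongs to $W^{1,p}_0(B)$, and scaling gives
\[
(R/\delta)^N \big(p\, Q(v) - S\, |v|_{p^\ast}^p\big) \le C\, \delta^{-p} R^{(p^2 - N)/(p-1)} - \lambda\, |\phi_R|_p^p.
\]
As $R \to \infty$, $|\phi_R|_p$ increases to $|\phi|_p$, which is infinite if $N = p^2$. So the right-hand side is negative for large $R$, both when $N > p^2$ and when $N = p^2$. For such $R$,
\[
\sup_{t \ge 0} \Phi(tv) = \frac1N \left(\frac{p\, Q(v)_+}{|v|_{p^\ast}^p}\right)^{N/p} < c^\ast. \qedhere
\]
\end{proof}

We turn to the linking. Call an integer $k \ge 1$ \emph{admissible} if there are a bounded symmetric open neighborhood $U$ of $0$ in $\R^k$ and an odd continuous map $h : \overline{U} \to W$ such that $Q \circ h < 0$ on $\partial U$.

\begin{lemma} \label{Top}
There is a largest admissible integer $k$. Given $c^\ast > 0$, the corresponding $U$ and $h$ can be chosen so that
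\begin{enumerate}
\item[$(i)$] all the functions $h(y)$, $y \in \overline{U}$, vanish on one ball $B \subset \Omega$;
\item[$(ii)$] $Q \circ h \le 0$ on $\overline{U}$ and $Q \circ h \le -c^\ast$ on $\partial U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda > \lambda_1(p)$, there is $w$ with $Q(w) < 0$, and $h(y) = yw$ on $[-1,1]$ shows that $1$ is admissible. The set $\{u \in W : |u|_p = 1,\ Q(u) < 0\}$ is bounded in $W$, so its closure in $L^p(\Omega)$ is compact and does not contain $0$. Hence finitely many continuous linear functionals $l_1,\dots,l_n$ on $L^p(\Omega)$ have no common zero on it, nor, by homogeneity, on $\{Q < 0\}$. Applying Proposition \ref{BU} to $(l_1,\dots,l_n) \circ h$ shows that no admissible integer exceeds $n$.

Take $U$ and $h$ for the largest one. Given $\sigma > 0$, cover the compact set $h(\overline{U})$ by finitely many open balls of radius $\sigma$ with centers $w_i \in C^\infty_0(\Omega)$. Let $(\psi_i)$ be a partition of unity on $\overline{U}$ subordinate to their preimages. Then $\sum_i \psi_i\, w_i$ is uniformly within $\sigma$ of $h$. Since $h$ is odd, so is the odd part
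\[
h_1(y) = \frac12 \sum_i \big(\psi_i(y) - \psi_i(-y)\big)\, w_i.
\]
For small $\sigma$ we thus still have $Q \circ h_1 < 0$ on the compact set $\partial U$. The union of the supports of the $w_i$ is a compact subset of $\Omega$, so it misses some ball $B \subset \Omega$. Finally, replace $h$ by the odd map $y \mapsto M\, Q(h_1(y))_-\, h_1(y)$ with $M > 0$. It satisfies $(i)$, and $Q \circ h = -M^p\, (Q \circ h_1)_-^{p+1}$, which gives $(ii)$ for large $M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $k$, $U$, $h$, and $B$ from Lemma \ref{Top}, and then $v \in W^{1,p}_0(B)$ from Lemma \ref{Sob} $(ii)$. By \eqref{g1}, after multiplying $v$ by a large constant we have $\Phi(v) \le 0$. Set
\[
D = \overline{U} \times [0,1], \qquad D_0 = \big(\overline{U} \times \{0,1\}\big) \cup \big(\partial U \times [0,1]\big), \qquad \gamma_0(y,t) = h(y) + tv,
\]
and define $\Gamma$ and $c$ as in Proposition \ref{MM}. Since $h(y)$ vanishes on $B$, $v$ vanishes outside $B$, and $G \ge 0$,
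\[
\Phi(\gamma_0(y,t)) \le Q(h(y)) + \Phi(tv).
\]
The right-hand side is less than $c^\ast$ on $D$ and nonpositive on $D_0$. Therefore $c < c^\ast$ and $\max_{D_0} \Phi \circ \gamma_0 \le 0$.

We claim that $c > 0$. Let $Z = U \times (-1,1)$. On the compact set $\partial Z$ we have $h(y) \ne 0$ or $t = \pm 1$, and in either case $h(y) + tv \ne 0$. By Lemma \ref{Nonres}, there are $\eps$ and $\eta$ as in Proposition \ref{Def}. Fix $0 < r \le \rho$ such that
\[
r < \min_{(y,t) \in \partial Z} \norm{h(y) + tv}, \qquad \eps\, r^p - C_0\, r^\mu > 0.
\]
Let $\gamma \in \Gamma$. As $\gamma(\cdot,0) = h$ is odd, $\gamma$ extends to an odd continuous map on $\overline{Z}$, equal to $h(y) + tv$ on $\partial Z$. Consequently
\[
V = \{z \in Z : \norm{\gamma(z)} < r\}
\]
is a bounded symmetric open neighborhood of $0$ in $\R^{k+1}$ with $\overline{V} \subset Z$, and $\norm{\gamma} = r$ on $\partial V$. If $Q(\gamma/r) \le \eps$ held on all of $\partial V$, the map $\eta \circ (\gamma/r)$ on $\overline{V}$ would make $k + 1$ admissible. So there is a point $z$ with
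\begin{equation} \label{hit}
\norm{\gamma(z)} = r, \qquad Q(\gamma(z)) > \eps\, r^p.
\end{equation}
Replacing $z$ by $-z$ if necessary, we may assume that $z \in D$. By \eqref{g1} and \eqref{g2}, $\Phi(\gamma(z)) \ge \eps\, r^p - C_0\, r^\mu$. This bound is positive and independent of $\gamma$, which proves the claim.

Proposition \ref{MM} now gives a \Cc\ sequence with $0 < c < c^\ast$. By Lemma \ref{Weak} a subsequence converges weakly to a critical point of $\Phi$, and by Lemma \ref{Sob} $(i)$ this critical point is not $0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Now let $p = N$. The $C^1$ functional of problem \eqref{P2} is \eqref{Phi} with
\[
g(t) = \lambda\, t_+^{N-1} \big(e^{t_+^{N'}} - 1\big),
\]
which is again continuous, nondecreasing, and zero on $(-\infty,0]$. With $\mu = N + N'$, comparing the series term by term gives
\[
\lambda\, t_+^\mu \le \mu\, G(t) \le t\, g(t) \le \lambda\, t_+^\mu\, e^{t_+^{N'}}.
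\]
This contains \eqref{g1}. It also yields \eqref{g2} with $2 \rho^{N'} = \alpha_N$, by the Cauchy--Schwarz inequality, \eqref{TM}, and the embedding $W \subset L^{2\mu}(\Omega)$. It remains to replace Lemma \ref{Sob}. Here we follow the standard arguments (cf.\ \cite{dFMR} and \cite[Section 3]{PYZ}).

\begin{lemma} \label{Exp}
Both conclusions of Lemma \ref{Sob} hold for this functional with $c^\ast = \alpha_N^{N-1}/N$.
\end{lemma}

\begin{proof}
$(i)$ Suppose that a \Cc\ sequence $(u_j)$ converges weakly to $0$. Along a subsequence, \eqref{ell} holds and $u_j \to 0$ a.e.\ and in $L^s(\Omega)$ for every $s < \infty$. By l'H\^opital's rule, $G(t) = o(t\, g(t))$ as $t \to \infty$. So $(G(u_j))$ is uniformly integrable by \eqref{ell}, and $\int_\Omega G(u_j)\, dx \to 0$. Hence $\ell = Nc \in (0,\alpha_N^{N-1})$, and there is $q > 1$ with $q \norm{u_j}^{N'} \le \alpha_N$ for all large $j$. With $q' = q/(q-1)$, H\"older's inequality and \eqref{TM} give
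\[
\int_\Omega u_j\, g(u_j)\, dx \le \lambda\, |u_j|_{Nq'}^N \left(\int_\Omega e^{q\, |u_j|^{N'}} dx\right)^{1/q} \to 0,
\]
which contradicts $\ell > 0$.

$(ii)$ For $B = B_\delta(x_0)$ and $R > 1$, Moser's function
\[
v(x) = (\omega_{N-1} \log R)^{-1/N} \min\left\{\log R,\ \Big(\log \frac{\delta}{|x - x_0|}\Big)_+\right\}
\]
lies in $W^{1,N}_0(B)$ and has norm $1$. On $B_{\delta/R}(x_0)$ we have $v^N = (\log R)^{N-1}/\omega_{N-1}$ and $e^{\alpha_N v^{N'}} = R^N$. So for $t \ge t_0 := \alpha_N^{1/N'}$,
\[
\frac{d}{dt}\, \Phi(tv) = t^{N-1} \left(1 - \lambda \int_B v^N e^{(tv)^{N'}} dx\right) \le t^{N-1} \left(1 - \frac{\lambda\, \delta^N}{N}\, (\log R)^{N-1}\right).
\]
Fix $R$ so large that this is negative. Then $\Phi(tv)$ attains its maximum over $t \ge 0$ at some $t < t_0$, where $\Phi(tv) \le t^N/N < t_0^N/N = c^\ast$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The function $g$ has all the properties listed at the start of Section \ref{S2}. The proof of Theorem \ref{T1} therefore applies word for word, with Lemma \ref{Exp} in place of Lemma \ref{Sob}.
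\end{proof}

\begin{remark}
It is noted in \cite{PYZ}, where $\Omega$ is smooth, that one only has to exclude the eigenvalues $\lambda_k(p)$ defined by the cohomological index $i$. This refinement involves the index in its statement, and given the known facts about the index it also follows from the argument above. Let $\lambda_k(p) < \lambda < \lambda_{k+1}(p)$. Only the two uses of Lemma \ref{Nonres} need attention.

If $\norm{u_j} \to \infty$ in Lemma \ref{Weak}, then $Q'(u_j/\norm{u_j}) \to 0$, and the proof of Lemma \ref{Nonres} shows that a subsequence of $u_j/\norm{u_j}$ converges to an eigenfunction. It is nonpositive, since $|(u_j)_+|_\mu$ is bounded by \eqref{g1}. This is impossible, because eigenfunctions with $\lambda > \lambda_1(p)$ change sign \cite{An}.

For the linking, the unit sphere contains a compact symmetric set $E \subset \{Q < 0\}$ with $i(E) = k$ \cite[Theorem 2.3]{DL}, and $i(\{\norm{u} = 1,\ Q(u) \le \eps\}) \le k$ for $0 < p\, \eps < 1 - \lambda/\lambda_{k+1}(p)$ \cite[Propositions 3.52 and 3.53]{PAO}. Start from the cone $[0,1]\, E$, its base $E$, and the inclusion map in place of $\overline{U}$, $\partial U$, and $h$, and modify $h$ as in Lemma \ref{Top}. Then $\overline{Z}$ becomes a cone over the suspension of $E$, so $\{\norm{\gamma} = r\}$ has index at least $k + 1$ by the stability and piercing properties \cite{FR}. The monotonicity of the index now gives \eqref{hit}.
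\end{remark}

\end{document}
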